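\documentclass[english,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Sharp velocity thresholds for the collision of two self-trapped matter wave packets in an optical ring cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atoms that scatter pump light into a ring cavity can be trapped by the optical lattice they create. Simulations by Qin and Zhou showed that two such wave packets oscillate, break up or pass through each other, depending on their velocity. Here we derive the thresholds from the mean field equations, for a deep lattice with trap frequency $\omega\gg1$ and with the dispersive coupling retained. In the bad cavity limit the packets overcome the lattice barrier above a velocity $v_c$, but keep their shape only above a strictly larger velocity $v_*$. Above $v_*$ their width is preserved for nearly $\sqrt{\omega}$ trap periods. Below $v_*$ it grows exponentially, and reaches a fixed fraction of the lattice period after of order $\ln\omega$ periods, whatever the relative phase and initial separation. This instability extends to arbitrarily slow collisions. Beyond the bad cavity limit we find an upper threshold, proportional to the cavity decay rate, at which the lattice turns from trapping to antitrapping.
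\end{abstract}
\maketitle

\section{Introduction}
Cold atoms in an optical resonator shape the light field that confines them, and this feedback leads to self-organization and cavity cooling \cite{Ritsch,Domokos}. In a ring cavity the position of the resulting lattice is free, so a Bose-Einstein condensate (BEC) can form a supersolid \cite{Mivehvar}, or a self-trapped wave packet that carries its lattice along \cite{QZ20}. Qin and Zhou simulated the collision of two such packets \cite{QZ21}. They found oscillation at small velocity, breakup at medium velocity and nearly shape-preserving passage at large velocity, the last being spoiled by a slow cavity. Gap solitons behave similarly \cite{QZ22}. Reference \cite{QZ21} explains the slow and fast collisions qualitatively, by adding two co-moving lattices. It gives no threshold for shape preservation, and leaves the breakup without an analytical explanation.

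In this work we give an analytical theory of the collision in a deep lattice. The distance between the packets obeys a pendulum equation, and their widths obey a Hill equation driven by the pendulum. We determine the stability of this Hill equation at every velocity, and prove that it controls the nonlinear wave equation until the packets have become wide.

There turns out to be exactly one stability threshold in the bad cavity limit. It lies above the velocity needed to cross the lattice barrier, and is located to within a few percent. Slow collisions are unstable too, although very weakly. For a cavity with finite response time, we obtain a second threshold above which fast packets are expelled by their own lattice.

Several tools come from earlier work. Without dispersive coupling, the bad cavity model is the quantum Hamiltonian mean field model, whose single solitons were studied in Ref.~\cite{Plestid}. A Lam\'e equation was used in Ref.~\cite{Dauxois} to test the stability of one classical cluster in a $\phi^4$ mean field model. The expansion around a classical path is due to Refs.~\cite{Hepp,Hagedorn,CR}, and was applied to Hartree equations in Refs.~\cite{APPP,Carles}. Spreading along unstable orbits of linear systems is treated in Refs.~\cite{SB,SVT}.

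Section \ref{sec:Model} sets up the model. Section \ref{sec:Single} gives two estimates for one packet in a time-dependent lattice. Section \ref{sec:Collision} contains the main results, within (\ref{sec:Bad}) and beyond (\ref{sec:Beyond}) the bad cavity limit. Section \ref{sec:Summary} is a summary.

\section{Model\label{sec:Model}}
In units $m=\hbar=k_c=1$, and with $\|\psi\|=1$, the cavity amplitudes and the BEC obey \cite{QZ20,QZ21}
\begin{align}
i\partial_t\alpha_\pm&=(-\Delta_c+U-i\kappa)\alpha_\pm+UN_{\pm2}\alpha_\mp+\eta N_{\pm1},\\
i\partial_t\psi&=\left(-\tfrac12\partial_x^2+U|\mathcal E|^2+2\eta\,\mathrm{Re}\,\mathcal E\right)\psi .
\end{align}
Here $\mathcal E=\alpha_+e^{ix}+\alpha_-e^{-ix}$ and $N_{\pm n}=\int|\psi|^2e^{\mp inx}dx$. (For $N_{\pm2}$ we use the sign of Ref.~\cite{QZ20}, which follows from the Hamiltonian.) The parameters are the detuning $\Delta_c$, the dispersive coupling $U$, the decay rate $\kappa$ and the pumping strength $\eta$. We assume $\Delta_c<0$ and $\Delta_c/2\le U\le0$, and define
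\begin{equation}
\begin{gathered}
\omega=\frac{2\eta\sqrt{|\Delta_c|}}{\kappa},\qquad h=\frac1\omega,\qquad \tau=\omega t,\\
\beta=\frac{2U}{|\Delta_c|}\in[-1,0],\qquad \epsilon=\frac{|\Delta_c|}{\kappa},\qquad K=\frac\kappa\omega .
\end{gathered}
\end{equation}
The simulations of Ref.~\cite{QZ21} have $\omega=3$ and $\beta=-1$, with $\epsilon=0.02$ or $0.2$.

Put $\mathbf e(x)=(\cos x,\sin x)^T$ and $\mathcal E=-2i(\eta/\kappa)\,\mathbf b\cdot\mathbf e$. With dots for $\tau$ derivatives, the equations become
\begin{align}
ih\dot\psi&=-\tfrac{h^2}{2}\partial_x^2\psi+W\psi,\label{eq:S}\\
W&=\tfrac\beta2|\mathbf b\cdot\mathbf e|^2+\epsilon^{-1}\mathrm{Im}(\mathbf b\cdot\mathbf e),\label{eq:W}\\
K^{-1}\dot{\mathbf b}&=\mathbf n-[1+i\epsilon(1+\beta\mathsf S)]\mathbf b,\label{eq:b}
\end{align}
where $\mathbf n=\int\mathbf e|\psi|^2dx$ and $\mathsf S=\int\mathbf e\mathbf e^T|\psi|^2dx$. As in Ref.~\cite{QZ21}, the bad cavity limit means dropping the left side of equation (\ref{eq:b}). The deep lattice limit is $h\to0$.

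Since $\mathsf S$ is real and symmetric, $|\mathbf b|\le1$ in the bad cavity limit. The full equation preserves this bound. Thus $W$ is a trigonometric polynomial of degree two with bounded coefficients. It depends on $\psi\in L^2$ in a Lipschitz way, so the solution exists for all times. Below, $C$ denotes constants independent of $h$ and $\tau$.

\section{Spreading of a Single Matter Wave Packet\label{sec:Single}}
In this section $W(x,\tau)$ is any real trigonometric polynomial of degree two with bounded coefficients. Let $X(\tau)$ solve $\ddot X=-W'(X,\tau)$, and let $\psi$ solve equation (\ref{eq:S}) with
\begin{equation}
\psi(x,0)=h^{-1/4}\varphi\!\left(\frac{x-X(0)}{\sqrt h}\right)e^{i\dot X(0)x/h}.\label{eq:init}
\end{equation}
The normalized profile $\varphi(y)$ may depend on $h$. We require each norm $\|\varphi\|_m=\sum_{i+j\le m}\|y^i\hat p_y^j\varphi\|$, with $\hat p_y=-i\partial_y$, to be bounded uniformly in $h$. This includes the Gaussian ground state of a well, the leading approximation to a self-trapped packet.

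Let $\sigma$ be the standard deviation of $x$ in $\psi$. Put $\xi=x-X$ and $\hat p=-ih\partial_x-\dot X$. In the frame following $X$, the Hamiltonian is $\hat p^2/2+\tilde W$, with
\[
\tilde W(\xi)=W(X+\xi)-W(X)-W'(X)\xi .
\]
For a coefficient $q(\tau)$, let $Y_1,Y_2$ solve
\begin{equation}
\ddot Y+qY=0\label{eq:Hill}
\end{equation}
with initial data $(1,0)$ and $(0,1)$. Let $\mathsf Y$ be the fundamental matrix they form, and put $G=Y_1y+Y_2\hat p_y$.

The first estimate is the standard wave packet expansion \cite{Hagedorn,CR}, in the form that we need.

\begin{lemma}\label{lem:stable}
Take $q=W''(X,\tau)$ and $0<\nu\le1/2$. Suppose that $\|\mathsf Y\|\le M$ on $[0,T]$, where $T=O(h^{-1/2+\nu})$. Then on this interval, with constants depending on $M$,
\begin{equation}
\|\xi\psi\|\le C\sqrt h,\qquad \sigma^2/h=\mathrm{Var}_\varphi G+O(h^\nu).
\end{equation}
\end{lemma}
\begin{proof}
In the variable $y=\xi/\sqrt h$, the profile $\Phi$ obeys
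\[
i\dot\Phi=\left[\tfrac12\hat p_y^2+\tfrac12qy^2+\sqrt h\,\mathcal R\right]\Phi,\quad
|\partial_y^m\mathcal R|\le C_m(1+|y|)^3 .
\]
The oscillator propagator transforms $(y,\hat p_y)$ by $\mathsf Y(\tau)\mathsf Y(\tau')^{-1}$, so it is uniformly bounded in every norm $\|\cdot\|_m$. The $n$th Dyson term in $\sqrt h\,\mathcal R$ therefore satisfies $\|\Phi_n\|_m\le C(\sqrt h\tau)^n\le Ch^{n\nu}$.

The remainder $\Theta=\Phi-\sum_{n\le N}\Phi_n$ solves the full equation with zero data and source $\mathcal S=\sqrt h\,\mathcal R\Phi_N$. Hence $\|\Theta\|\le Ch^{(N+1)\nu}$. The force in the variable $y$ is bounded by $Ch^{-1/2}$, so
\begin{align*}
\tfrac{d}{d\tau}\|\hat p_y\Theta\|&\le Ch^{-1/2}\|\Theta\|+\|\hat p_y\mathcal S\|,\\
\tfrac{d}{d\tau}\|y\Theta\|&\le\|\hat p_y\Theta\|+\|y\mathcal S\| .
\end{align*}
This gives $\|y\Theta\|\le Ch^{(N+1)\nu-3/2}$. For large $N$, both $\Phi-\Phi_0$ and $y(\Phi-\Phi_0)$ are thus $O(h^\nu)$ in norm. Finally, $y$ has the same distribution in $\Phi_0$ as $G$ has in $\varphi$.
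\end{proof}

On an unstable orbit this expansion fails long before the packet is wide. The next estimate does not, and it tolerates an error in the lattice.

\begin{lemma}\label{lem:unstable}
Let $q$ be periodic, with Floquet exponents $\pm\mu$, $\mu>0$. Put $\ell(\tau)=\sqrt h\,e^{\mu\tau}$ and $\theta(\tau)=|W''(X,\tau)-q(\tau)|$. Suppose that $\ell(T)\le1$ and $\int_0^T\theta\,d\tau\le1$. Then at time $T$, for $|\lambda|\le1$,
\begin{gather}
\|\xi\psi\|\le C\ell,\label{eq:upper}\\
\left|\langle e^{i\lambda\xi/\ell}\rangle_\psi-\langle e^{i\lambda e^{-\mu T}G}\rangle_\varphi\right|\le C\Big(\ell+\int_0^T\!\theta\,d\tau\Big).\label{eq:char}
\end{gather}
The constant $C$ does not depend on $T$ or $\theta$.
\end{lemma}
\begin{proof}
Write $\tilde W'=q\xi+R(\xi)$, so that $|R|\le\theta|\xi|+C\xi^2$. Let $\mathcal D_k=e^{i(k_1\xi+k_2\hat p)}$. Commuting $\tilde W$ with $\mathcal D_k$ produces the symmetric difference $\tilde W(\xi-hk_2/2)-\tilde W(\xi+hk_2/2)$. Since $\tilde W'''$ is bounded,
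\begin{equation}
\tfrac{d}{d\tau}\langle\mathcal D_k\rangle=i\langle\mathcal D_{k/2}(k_1\hat p-k_2\tilde W')\mathcal D_{k/2}\rangle+O(h^2|k|^3).\label{eq:D}
\end{equation}

Let $z=(\xi,p)$. The Wigner function $f(z)$ has Fourier transform $\langle\mathcal D_k\rangle$. The Husimi function $f_+\ge0$ has transform $e^{-h|k|^2/4}\langle\mathcal D_k\rangle$. So, for $g=\int\hat g(k)e^{ik\cdot z}dk$,
\begin{equation}
\Big|\int g\,(f-f_+)\,dz\Big|\le\frac h4\int|k|^2|\hat g|\,dk.\label{eq:Husimi}
\end{equation}
This is the usual route to the sharp G\aa rding inequality. If $g(Lz)$ has a fixed compact support and bounded derivatives, then $\int|k|^n|\hat g|\,dk\le CL^{-n}$ for $n=2,3$.

By Floquet's theorem, $\mathsf Y=\mathsf P(\tau)\,\mathrm{diag}(e^{\mu\tau},e^{-\mu\tau})\,\mathsf P(0)^{-1}$, with $\mathsf P$ real and $\mathsf P^{\pm1}$ bounded. Put $Z=\mathsf P^{-1}z$ and $L=e^{\mu(\tau-T)}\in[\sqrt h,1]$. Choose a smooth nondecreasing $\chi$, with $\chi(u)=u$ for $u\le1/2$ and $\chi(u)=1$ for $u\ge2$. The classical derivative of $F=\chi(|Z|^2/L^2)$ is
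\begin{align*}
g&=\partial_\tau F+p\,\partial_\xi F-\tilde W'\partial_pF\\
&=-\frac{\chi'}{L^2}\left[4\mu Z_2^2+2R\,Z\cdot\mathsf P^{-1}(0,1)^T\right]\le C(\theta+L)F .
\end{align*}
The last step uses $|\xi|\le CL$ on the support of $\chi'$, and $u\chi'(u)\le C\chi(u)$.

Both $F-1$ and $g$ have the scaling property stated after (\ref{eq:Husimi}). Let $Q=\int Ff\,dz$. Superposing equation (\ref{eq:D}) gives $\dot Q=\int gf\,dz+O(h^2/L^3)$. We replace $f$ by $f_+$, apply the bound on $g$, and change back. Since $h\le L$, the result is
\[
\dot Q\le C(\theta+L)Q+Ch/L^2,\qquad Q(0)\le Ch/L(0)^2 .
\]
Gronwall's inequality yields $Q(T)\le C\ell(T)^2$. At time $T$ we have $\sin^2(\xi/2)\le CF$, so (\ref{eq:Husimi}) gives $\langle\sin^2(\xi/2)\rangle\le C\ell^2$. The same argument applies at every earlier time.

Periodicity of $W$ implies $|\tilde W'|\le C|\sin(\xi/2)|$. The Heisenberg equations then give $\frac{d}{d\tau}\|\hat p\psi\|\le C\ell$ and $\frac{d}{d\tau}\|\xi\psi\|\le\|\hat p\psi\|$. Integrating twice proves (\ref{eq:upper}).

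Now let $\dot k_1=qk_2$ and $\dot k_2=-k_1$, with $k(T)=(\lambda/\ell(T),0)$. Then $|k(\tau)|\le C/\ell(\tau)$, and the linear terms in equation (\ref{eq:D}) cancel:
\[
\tfrac{d}{d\tau}\langle\mathcal D_{k(\tau)}\rangle=-ik_2\langle\mathcal D_{k/2}R\,\mathcal D_{k/2}\rangle+O(h^2/\ell^3).
\]
We have $h\le\ell^2$ and $\|\xi\mathcal D_{\pm k/2}\psi\|\le\|\xi\psi\|+h|k|/2\le C\ell$. By the Cauchy-Schwarz inequality, the right side is $O(\theta+\ell)$. The values of $\langle\mathcal D_{k(\tau)}\rangle$ at $T$ and $0$ are the two terms in (\ref{eq:char}).
\end{proof}

\section{Collision of Two Self-Trapped Matter Wave Packets\label{sec:Collision}}
We take $\psi\propto e^{i\Delta\phi}\psi_1+\psi_2$, with each $\psi_j$ initially of the form (\ref{eq:init}). The packets start in wells of a common lattice, at $X_{1,2}(0)=\mp x_0$, where $x_0$ is a positive multiple of $\pi$. Their initial velocities are $v_{0\pm}$, and we put
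\[
v=(v_{0+}-v_{0-})/2>0,\qquad w=v/\omega .
\]
Each $\psi_j$ evolves in the self-consistent potential $W$ of the total state, so the decomposition stays exact. Let $X_j$, $\xi_j$ and $\sigma_j$ be defined as in section \ref{sec:Single}, and put $\Sigma=\sqrt h+\max_j\|\xi_j\psi_j\|$.

The overlap $\langle\psi_1,\psi_2\rangle$ is conserved. It is $O(\sqrt h)$, since at $\tau=0$
\[
2x_0\langle\psi_1,\psi_2\rangle=\langle\psi_1,(\xi_1-\xi_2)\psi_2\rangle .
\]
Also $\|(e^{inx}-e^{inX_j})\psi_j\|\le|n|\Sigma$. Hence, for $|n|\le2$,
\begin{equation}
\int e^{inx}|\psi|^2dx=\tfrac12\left(e^{inX_1}+e^{inX_2}\right)+O(\Sigma).\label{eq:points}
\end{equation}
The cavity thus sees two point scatterers, even while the packets overlap. The error is uniform in $\Delta\phi$ and $x_0$.

Let $r=(X_2-X_1)/2$, and abbreviate
\[
s=\sin r,\quad c=\cos r,\quad D=1+\beta c^2,\quad \gamma=\frac1{1+\epsilon^2D^2}.
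\]

\subsection{Bad Cavity Limit\label{sec:Bad}}
The model is translation invariant. With the origin midway between the two points, $\mathbf n=(c,0)$ and $\mathsf S=\mathrm{diag}(c^2,s^2)$. Equations (\ref{eq:W}, \ref{eq:b}) then give the potential
\[
\gamma\left(\tfrac\beta2c^2\cos^2x-Dc\cos x\right).
\]
We differentiate it at $x=\pm r$ and use (\ref{eq:points}). The midpoint has acceleration $O(\Sigma)$, and
\begin{align}
\ddot r&=-\gamma sc+O(\Sigma),\label{eq:r}\\
W''(X_j)&=q(r)+O(\Sigma),\quad q=\gamma c^2(1+\beta s^2).\label{eq:q}
\end{align}
Without its error term, equation (\ref{eq:r}) is a pendulum equation, with first integral
\begin{equation}
\dot r^2+\Gamma(r)=w^2,\qquad\Gamma(r)=2\int_0^r\gamma sc\,dr .
\end{equation}
The pendulum oscillates for $w<w_c$ and rotates for $w>w_c$, where
\begin{equation}
w_c^2=\Gamma(\pi/2)=\int_0^1\frac{dz}{1+\epsilon^2(1+\beta z)^2}.
\end{equation}

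\begin{theorem}\label{thm:main}
Fix $\epsilon>0$ and $-1\le\beta\le0$. There is a single threshold $w_*>w_c$, determined by equation (\ref{eq:Lambda}) below. It satisfies
\begin{equation}
\frac{10+\beta}{8(1+\epsilon^2)}<w_*^2<\frac43,\label{eq:bounds}
\end{equation}
and $w_*^2<1.26$ if $\beta=-1$. For fixed $w$ and small $h$ the following hold, with constants independent of $\Delta\phi$ and $x_0$.

(a) Let $w<w_*$ and $w\ne w_c$. Equation (\ref{eq:Hill}) along the pendulum orbit has a Floquet exponent $\mu>0$. There is $\delta>0$ such that, as long as $\ell=\sqrt h\,e^{\mu\tau}\le\delta$, the half distance $r$ stays within $C\ell$ of the pendulum orbit, and $\sigma_j\le C\ell$. At every multiple of the period of $q$ in this range, also $\sigma_j\ge\ell/C$.

(b) Let $w>w_*$ and $0<\nu<1/2$. For all $\tau\le h^{-1/2+\nu}$ we have $\sigma_j\le C\sqrt h$ and $\dot r^2+\Gamma(r)=w^2+O(h^\nu)$. In particular, the packets move past each other and remain narrow.
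\end{theorem}

In case (a), the width first reaches any sufficiently small fixed value at the time
\begin{equation}
t_b=\frac{\ln\omega}{2\mu\omega}+O(\omega^{-1}).\label{eq:tb}
\end{equation}
By then it has grown by a factor of order $\sqrt\omega$.

We begin the proof with facts common to all velocities. The pendulum and $q$ are unchanged by $r\to x_0-r$, so we may take $r(0)=0$ and $\dot r(0)=w$. Let $H$ be the first time at which the pendulum reaches either its turning point or $r=\pi/2$. Then $q(\tau)$ is even about $0$ and $H$, and has period $2H$. For such a coefficient the monodromy matrix $\mathsf M$ has equal diagonal entries, and \cite{MW}
\begin{equation}
\mathrm{tr}\,\mathsf M+2=4Y_1\dot Y_2\big|_H,\qquad
\mathrm{tr}\,\mathsf M-2=4\dot Y_1Y_2\big|_H.\label{eq:trace}
\end{equation}

The function $s$ satisfies $\ddot s+(\gamma c^2+\dot r^2)s=0$, with $s(0)=\dot s(H)=0$. Therefore
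\begin{equation}
s\dot Y_2-\dot sY_2=\int_0^\tau(\dot r^2-\beta\gamma c^2s^2)\,sY_2\,d\tau'.\label{eq:Wr1}
\end{equation}
At a first zero of $Y_2$ in $(0,H]$, the left side would be nonpositive and the right side positive. So $Y_2>0$ on $(0,H]$, and (\ref{eq:Wr1}) then gives $\dot Y_2(H)>0$. Since $\frac{d}{d\tau}(Y_1/Y_2)=-Y_2^{-2}$, the solution $Y_1$ changes sign at most once on $(0,H]$. If it stays positive, then $\dot Y_1(H)=-\int_0^HqY_1\,d\tau<0$. Equation (\ref{eq:trace}) now reduces stability to one sign:
\begin{equation}
\begin{aligned}
Y_1(H)<0&\ \Longrightarrow\ \mathrm{tr}\,\mathsf M<-2,\\
Y_1(H)>0&\ \Longrightarrow\ |\mathrm{tr}\,\mathsf M|<2.
\end{aligned}\label{eq:sign}
\end{equation}

\subsubsection{Small Velocity Collision}
Let $w<w_c$. The velocity $\dot r$ solves equation (\ref{eq:Hill}) with coefficient $q_-=d(\gamma sc)/dr$. Using $d\gamma/dr=4\beta\epsilon^2\gamma^2Dsc$, we find
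\[
q-q_-=\gamma s^2D\,(1-4\beta\epsilon^2\gamma c^2)>0,\qquad 0<r<\pi/2 .
\]
Since $\ddot r(0)=\dot r(H)=0$, the Wronskian of $Y_1$ and $\dot r$ gives
\begin{equation}
\ddot r(H)\,Y_1(H)=\int_0^H(q-q_-)Y_1\dot r\,d\tau.\label{eq:Wr2}
\end{equation}
Here $\ddot r(H)<0$, so $Y_1$ cannot be nonnegative throughout $[0,H]$. Thus $Y_1(H)<0$, and every oscillating orbit has $\mu>0$.

We now prove part (a) for any orbit, oscillating or rotating, with $\mathrm{tr}\,\mathsf M<-2$. The linearized pendulum equation has the periodic solution $\dot r$ and a constant Wronskian. Its propagator therefore grows at most linearly. By equation (\ref{eq:r}), the phase space distance $\varrho$ between the true $(r,\dot r)$ and the pendulum orbit obeys
\[
\varrho(\tau)\le C\int_0^\tau(1+\tau-\tau')(\Sigma+\varrho^2)\,d\tau'.
\]
Consider an initial interval on which $\Sigma\le M\ell$ and $\ell\le\delta$. Because $\ell$ grows exponentially, a continuity argument gives $\varrho\le CM\ell$ when $M\delta$ is small. Equation (\ref{eq:q}) then gives $\theta\le CM\ell$, so $\int\theta\,d\tau\le1$ for small $M\delta$. Lemma \ref{lem:unstable} returns $\Sigma\le C_0\ell$, with $C_0$ independent of $M$. We choose $M=2C_0$ and then $\delta$ small. The interval then extends until $\ell=\delta$, which proves the upper bounds.

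For the lower bound take $\tau=2nH$. As $\mathsf M^n$ has equal diagonal entries, $|Y_1|=\cosh\mu\tau$. The operator $\bar G=e^{-\mu\tau}G$ thus has $|[\bar G,\hat p_y]|\ge1/2$. By the uncertainty relation its variance in $\varphi$ is bounded below, and its fourth moment is bounded above. Hence
\[
|\langle e^{i\lambda\bar G}\rangle|^2\le1-\lambda^2\,\mathrm{Var}\,\bar G+C\lambda^4
\]
shows that $|\langle e^{i\lambda\bar G}\rangle|\le1-2c_0$ for some fixed $\lambda\in(0,1]$ and $c_0>0$. After reducing $\delta$, estimate (\ref{eq:char}) gives
\[
1-\frac{\lambda^2\sigma_j^2}{2\ell^2}\le|\langle e^{i\lambda\xi_j/\ell}\rangle|\le1-c_0 .
\]
So $\sigma_j\ge\ell/C$. The bound on the characteristic function also shows that the bulk of the packet spreads, and not only a small tail.

The growth rate of slow collisions is explicit. Equation (\ref{eq:trace}) reads $\sinh^2\mu H=-Y_1(H)\dot Y_2(H)$. For $\epsilon\to0$ and small $w$, we insert $r\simeq w\sin\tau$, $Y_1\simeq\cos\tau$, $Y_2\simeq\sin\tau$ and $H\simeq\pi/2$ in (\ref{eq:Wr1}, \ref{eq:Wr2}). This gives $\dot Y_2(H)\simeq\pi(1-3\beta)w^2/16$. It also gives $Y_1(H)\simeq-\pi(1+\beta)w^2/16$ for $\beta>-1$, and $Y_1(H)\simeq-\pi w^4/32$ for $\beta=-1$. Therefore
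\begin{equation}
\mu\simeq\begin{cases}\frac18\sqrt{(1+\beta)(1-3\beta)}\;w^2,&-1<\beta\le0,\\[2pt] w^3/(4\sqrt2),&\beta=-1.\end{cases}
\end{equation}
At the value $v=0.5$ used in Ref.~\cite{QZ21}, one e-folding would take about two hundred oscillations. Note that $\delta$ depends on $w$, so the instability does not imply that slow atoms leave their wells.

\subsubsection{Large Velocity Collision}
For $w>w_c$ we use $r$ as the variable, with $\dot r=J(r)=\sqrt{w^2-\Gamma(r)}$. Define
\begin{equation}
\Lambda(w)=\min_{f(\pi/2)=0}\frac{\int_0^{\pi/2}Jf'^2\,dr}{\int_0^{\pi/2}qf^2J^{-1}dr},\qquad\Lambda(w_*)=1.\label{eq:Lambda}
\end{equation}
This is the lowest eigenvalue of $-\ddot f=\Lambda qf$ with $\dot f(0)=f(H)=0$. By Sturm's oscillation theorem, $Y_1$ has no zero in $[0,H]$ if $\Lambda>1$, and has one before $H$ if $\Lambda<1$. So $Y_1(H)$ has the sign of $\Lambda-1$.

Because $J$ increases with $w$, the continuous function $\Lambda$ is strictly increasing and tends to infinity. As $w\downarrow w_c$ we have $H\to\infty$, and the trial function $1-\tau/H$ gives $\Lambda\le C/H\to0$. Hence $\Lambda=1$ has exactly one root $w_*>w_c$. By (\ref{eq:sign}), the Hill equation is stable for all $w>w_*$.

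To prove part (b), consider pendulum states $m=(r,\dot r)$ whose energy $\dot r^2+\Gamma$ lies in a compact interval around $w^2$ and above $w_*^2$. Let $\mathsf M(m)$ be the monodromy over one period starting from $m$. It is smooth in $m$ and $\pi$-periodic in $r$. Define a quadratic invariant of Lewis type \cite{Lewis},
\[
I(z,m)=\left|\det\big(z,\mathsf M(m)z\big)\right| .
\]
The form $\det(z,\mathsf Mz)$ has discriminant $(\mathrm{tr}\,\mathsf M)^2-4<0$, so $I$ is uniformly comparable to $|z|^2$. Along the pendulum, $\mathsf M$ changes by conjugation with the Hill propagator, which has determinant one. Thus $I$ is conserved by the joint pendulum and Hill flow.

Now follow the true $(r,\dot r)$, and the linear flow with the true coefficient $W''(X_j)$. Equations (\ref{eq:r}, \ref{eq:q}) give
\[
\left|\tfrac{d}{d\tau}(\dot r^2+\Gamma)\right|\le C\Sigma,\qquad|\dot I|\le C\Sigma I .
\]
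Suppose that up to a time $T\le h^{-1/2+\nu}$ the energy stays in the chosen interval, and both linear flows are bounded by $M$. Lemma \ref{lem:stable} gives $\Sigma\le C_M\sqrt h$. The energy and $\ln I$ then change by at most $C_Mh^\nu$. For small $h$, the energy stays in the interior of the interval, and the flows are bounded by a constant $M_0$ independent of $M$. Taking $M=2M_0$ extends the argument to $T=h^{-1/2+\nu}$, and proves part (b).

\subsubsection{Medium Velocity Collision}
For $w_c<w<w_*$ the packets overcome the barrier, but $\Lambda<1$ and so $Y_1(H)<0$. The argument given for small velocities applies unchanged, and completes part (a).

The mechanism can be read from $q\propto c^2$. At $r=\pi/2$ the two packets scatter light in antiphase, and the lattice is switched off. Near the separatrix they linger there. The condition $Y_1(H)<0$ says that atoms pulled inward by the lattice cross the center of their packet before this dark point. The packet is overfocused, and each period amplifies the mismatch.

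It remains to locate $w_*$. First set $\gamma\equiv1$. The trial function $f=c$ obeys $\ddot c=-(w^2-2s^2)c$. At $w=w_*$ the variational principle gives
\[
\int_0^{\pi/2}\left[w_*^2-1-(1+\beta)s^2+\beta s^4\right]\frac{c^2}{J}\,dr\ge0 .
\]
Both $(1+\beta)s^2-\beta s^4$ and $1/J$ increase with $r$. By Chebyshev's integral inequality, the mean of the former with weight $c^2/J$ exceeds its mean with weight $c^2$. The latter mean is $(1+\beta)/4-\beta/8$. Thus $w_*^2>(10+\beta)/8$.

For the upper bound put $w^2=1+a$ and $f=cJ^{-a}$, where now $J^2=a+c^2$. From $\dot J=-sc$ and $\ddot J=-(1-2s^2)J$ we get
\begin{equation}
-\frac{\ddot f}{f}-q=s^2\left[4a-1-\beta c^2-\frac{a(1+a)c^2}{a+c^2}\right].
\end{equation}
If the bracket is positive for $0<r<\pi/2$, Sturm comparison with $f$ shows that $Y_1>0$ on $[0,H]$. Then $w_*^2<1+a$. For $a=1/3$ the bracket exceeds $\frac13-\frac49\cdot\frac34=0$. For $\beta=-1$ and $a=0.26$ it equals $(c^4-0.0276c^2+0.0104)/J^2$, which is positive.

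For general $\epsilon$ we have $(1+\epsilon^2)^{-1}\le\gamma\le1$. The quotient in (\ref{eq:Lambda}) decreases when $\gamma$ increases, and for constant $\gamma$ the threshold $w_*^2$ is proportional to $\gamma$. This gives (\ref{eq:bounds}) and finishes the proof of Theorem \ref{thm:main}.

For the bad cavity parameters of Ref.~\cite{QZ21}, the thresholds $v_c=\omega w_c$ and $v_*=\omega w_*$ are
\begin{equation}
v_c\approx3.00,\qquad3.18<v_*<3.37 .
\end{equation}
The breakup seen there at $v=2.5$, and the intact passage at $v=6$, lie on the predicted sides of $v_*$. Those simulations have $h=1/3$, so the comparison is only indicative. Indeed, their packets already cross the barrier at $v=2.5$.

The leading term of the lifetime (\ref{eq:tb}) depends on neither $x_0$ nor $\Delta\phi$. Widely separated packets therefore broaden before they meet, as was also observed in Ref.~\cite{QZ21}. The relative phase plays no part in the onset of the breakup.

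\subsection{Beyond Bad Cavity Limit\label{sec:Beyond}}
We now keep the full equation (\ref{eq:b}). Let $v_{0\pm}=\pm v$, and let the cavity start in the steady state belonging to the initial density. We take $\varphi_j=\pi^{-1/4}e^{-y^2/2}$, the self-trapped profile for $h,\epsilon\to0$.

\begin{theorem}\label{thm:fast}
Let $h\to0$, and then let $w\to\infty$ and $\epsilon\to0$ with $u=w/K=v/\kappa$ fixed. Uniformly on bounded intervals of $\tau$,
\begin{align}
|\dot X_j|-w&\to-\frac{(4+\beta)u}{4(1+u^2)^2}\,\tau,\label{eq:friction}\\
\frac{2\sigma_j^2}{h}&\to\cos^2(\sqrt{\bar q}\,\tau)+\frac{\sin^2(\sqrt{\bar q}\,\tau)}{\bar q},\label{eq:width}
\end{align}
where
\begin{equation}
\bar q=\frac{4+\beta-(4-\beta)u^2}{8(1+u^2)^2}.
\end{equation}
The limiting width thus oscillates for $v<v_\kappa$, and grows exponentially for $v>v_\kappa$, with
\begin{equation}
v_\kappa=\kappa\sqrt{\frac{4+\beta}{4-\beta}} .
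\end{equation}
\end{theorem}
\begin{proof}
On a bounded interval Lemma \ref{lem:stable} applies with $\nu=1/2$, because $W''$ is bounded. By (\ref{eq:points}) and Gronwall's inequality, $(X_1,X_2,\mathbf b)$ converges as $h\to0$ to the mirror symmetric solution for two points. Also $2\sigma_j^2/h\to Y_1^2+Y_2^2$.

Write $\mathbf b=(B-i\epsilon A,0)$. Replacing $r$ by $x_0-r$, and $\mathbf b$ by $\mathbf b\cos x_0$, we have $r(0)=0$, $\dot r(0)=w$ and
\begin{align*}
K^{-1}\dot B&=c-B-\epsilon^2DA,\qquad K^{-1}\dot A=DB-A,\\
\ddot r&=\tfrac\beta2|\mathbf b|^2\sin2r-A\sin r,\\
q&=-\beta|\mathbf b|^2\cos2r+A\cos r .
\end{align*}
Since $|B|\le1$, $0\le D\le1$ and $|A(0)|\le1$, we have $|A|\le1$. So $\ddot r$ is bounded, and $\dot r/K=u+O(1/w)$.

With $r$ as the variable, the two field equations are contracting. Apart from a transient that lasts a time $O(1/w)$, their solutions differ by $o(1)$ from the periodic solutions of
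\[
uB'=c-B,\qquad uA'=DB-A .
\]
With $\zeta=(1+iu)^{-1}$, these are $B=\mathrm{Re}(\zeta e^{ir})$ and $A=\mathrm{Re}(A_1e^{ir}+A_3e^{3ir})$, where
\[
A_1=(1+\beta/2)\zeta^2+\tfrac\beta4|\zeta|^2 .
\]
The means over $r$ of the force and the curvature are
\begin{align*}
-\tfrac\beta8\mathrm{Im}\,\zeta^2+\tfrac12\mathrm{Im}A_1&=\tfrac{4+\beta}{8}\,\mathrm{Im}\,\zeta^2,\\
-\tfrac\beta4\mathrm{Re}\,\zeta^2+\tfrac12\mathrm{Re}A_1&=\tfrac12\mathrm{Re}\,\zeta^2+\tfrac\beta8|\zeta|^2=\bar q .
\end{align*}
A periodic function of $r$ with mean zero has time integral $O(1/w)$, by integration by parts. This proves (\ref{eq:friction}), and shows that $E(\tau)=\int_0^\tau(q-\bar q)\,d\tau'\to0$ uniformly.

In the variables $(Y,\dot Y+EY)$, the coefficients of equation (\ref{eq:Hill}) converge uniformly to those of $\ddot Y+\bar qY=0$. This gives (\ref{eq:width}).
\end{proof}

Friction from the delayed cavity field is a known effect \cite{Domokos,QZ20}. Theorem \ref{thm:fast} shows that the delay also reverses the mean curvature of the lattice. Above $v_\kappa$ the packets eventually spread faster than free ones. For $\beta=-1$ we get $v_\kappa\approx0.77\kappa$, which is about $39$ for $\kappa=50$ and $3.9$ for $\kappa=5$. The value $v=6$ lies between the two, consistent with the contrasting outcomes in Ref.~\cite{QZ21}.

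Even for $u\to0$ the shape is not rigid. There $\bar q=(4+\beta)/8$, so the variance breathes by a factor $8/(4+\beta)$.

\section{Summary\label{sec:Summary}}
We have derived the velocity thresholds for the collision of two self-trapped wave packets in a deep ring cavity lattice. In the bad cavity limit, crossing the barrier and keeping the shape have different thresholds, $v_c<v_*$. Below $v_*$ a parametric instability destroys the narrow packets, with the lifetime (\ref{eq:tb}). Above $v_*$ they survive for a number of trap periods that grows as a power of the lattice depth. A finite cavity response time sets the upper limit $v_\kappa$ for shape-preserving collisions.

The results are asymptotic in $h$, and Theorem \ref{thm:main} excludes the two velocities $v_c$ and $v_*$. Beyond the bad cavity limit we have treated only fast collisions, on bounded times. Our estimates stop when the width becomes a fixed fraction of the lattice period, so they do not describe the phase-sensitive re-trapping found in Ref.~\cite{QZ21}. That later stage remains open.

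\end{document}
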